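\documentclass[prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,braket}
\newcommand{\sectionprl}[1]{{\par\it #1.---}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diam}{diam}
\newcommand{\GR}{\kappa_{\mathrm{GR}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title{Heating Rates under Fast Driving with Exponentially Small Relative Error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The heating rate of a rapidly driven many-body system is exponentially small in the frequency, whereas existing formulas for it discard terms that are small only as a power. We derive a heating-rate formula for quantum spin systems and prove that its relative error is exponentially small, apart from a doubly exponentially small additive term. The idea is to follow the high-frequency expansion by a second, convergent expansion that leaves only resonant transitions. The formula gives the rate at which a dressed Gibbs state absorbs energy over an exponentially long time. Above a frequency-independent temperature it holds in the thermodynamic limit, in any dimension and with no assumption of ergodicity. It covers commuting driving fields of unlimited amplitude and, with stretched exponentials, quasiperiodic driving. A solvable example shows that no fixed order of the earlier dressed linear-response formula becomes exact at high frequency.
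\end{abstract}
\maketitle

\sectionprl{Introduction}
Fast driving can give an isolated many-body system an effective Hamiltonian that is hard to realize statically~\cite{Bukov2015,Ho2023}.
This description lasts only until the system has absorbed appreciable energy, so one needs to know the heating rate.

\emph{The rigorous approach} provides upper bounds.
Heating is exponentially slow in the frequency $\omega$ for periodic driving~\cite{Abanin2015,Mori2016,Abanin2017} and stretched-exponentially slow for analytic quasiperiodic driving~\cite{Else2020}.
Further nonperiodic drives have been treated recently~\cite{Sim2026}.
These bounds do not determine the value of the rate.

\emph{The statistical approach} provides values.
Fermi's golden rule works for weak driving~\cite{Mallayya2019,Rakcheev2022}.
Ikeda and Polkovnikov extended it to strong driving by using the exact one-period propagator~\cite{Ikeda2021}.
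Mori obtained a formula from the truncated high-frequency expansion alone, by applying linear response to a dressed Hamiltonian~\cite{Mori2022}.
Both formulas agree well with simulations, but neither comes with an error estimate.
Mori's formula also requires an amplitude below $\omega$, and its extension to quasiperiodic driving was left open.
The obstacle to an error estimate is the smallness of the rate.
A neglected term that is small as a power of $1/\omega$, or even exponentially small, may still exceed it.

In this Letter, we derive a heating-rate formula whose error is bounded \emph{in terms of the rate itself}.
We construct a frame in which the driving is both weak and resonant.
In this frame, all corrections to the golden rule are controlled by the matrix elements that appear in the golden rule.
To our knowledge, this is the first proof of a heating-rate formula for strongly driven interacting lattice systems.

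The use of a dressed frame and the form of the formula are taken from Ref.~\cite{Mori2022}, which is the closest earlier work.
Removing only far-detuned matrix elements is the idea of similarity renormalization~\cite{Glazek1993}, and our filters are those of quasi-adiabatic continuation~\cite{Hastings2005}.
Related transformations have been used to construct Floquet Hamiltonians~\cite{Claassen2021,Wang2024}.
What we add is the resonant dressed driving, the relative error bound, and its extension to the thermodynamic limit.

We first construct the dressed Hamiltonian.
We then state the formula and its error, for finite systems and in the thermodynamic limit, and compare it with Ref.~\cite{Mori2022} in a solvable model.
The proofs are in the Supplemental Material (SM) below.

\sectionprl{Dressed Hamiltonian}
Consider a translation-invariant quantum spin system on a $d$-dimensional torus of $N$ sites, with $\hbar=1$.
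The Hamiltonian depends on time through $\nu$ phases $\theta+\omega t$, where $|\omega|\geq1$.
We write $O(\theta)=\sum_{m\in\mathbb{Z}^\nu}O_me^{-im\cdot\theta}$.
For a sum of terms $O_X$ supported on connected sets $X$, we define
\begin{equation}
\|O\|_\mu=\sum_{X\ni0}e^{\mu|X|}\|O_X\|,
\end{equation}
where $\mu>0$ and $\|\cdot\|$ is the operator norm maximized over $\theta$.

For periodic driving ($\nu=1$), any bounded measurable waveform is allowed.
For $\nu\geq2$, we require analyticity in the strip $|\mathrm{Im}\,\theta_j|<\mu$ and maximize over that strip.
We also assume the Diophantine condition $|m\cdot\omega|\geq D|\omega||m|^{-\alpha}$ for $m\neq0$.
Positive constants $c,C$ may depend on $d,\nu,\mu,D,\alpha$, but not on the system size or on $|\omega|$.

We choose the unit of energy so that the bare Hamiltonian has $\|H\|_{2\mu}\leq1/2$.
The high-frequency expansion supplies a rotating frame in which the Hamiltonian is exactly
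\begin{equation}
H_F+V(\theta),\qquad \|H_F\|_\mu\leq1,\quad\|V\|_\mu\leq\epsilon,
\label{eq:input}
\end{equation}
with $H_F$ static.
This is our only input.
It holds at large $|\omega|$ in the following standard cases (SM, Sec.~A).

(i) For the $n$th-order van Vleck frame, $\epsilon=O(\omega^{-n})$.
Here $V$ is the whole remainder, whose leading term is the dressed driving $V^{(n)}$ of Ref.~\cite{Mori2022}.

(ii) For periodic driving treated to an order proportional to $\omega$, we have $\epsilon=e^{-c\omega}$.

(iii) Case (ii) holds \emph{uniformly in $\xi$} when $\xi f(\theta)Q$ is added to a finite-range Hamiltonian, where $f$ has zero mean and $Q$ is a sum of commuting finite-range terms.
This includes the quantum chain of Ref.~\cite{Mori2022} at $\xi\gg\omega$.

(iv) For quasiperiodic driving, $\epsilon=\exp(-c|\omega|^\chi)$ with some $\chi>0$.

We now remove the nonresonant part of $V$.
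Let $H_F\ket{a}=E_a\ket{a}$, and assign to $\braket{b|O_m|a}$ the detuning
\begin{equation}
x=E_b-E_a-m\cdot\omega .
\end{equation}
Fix a width $\delta>0$ and a smooth even cutoff $0\leq\hat w\leq1$, equal to $1$ on $[-\frac12,\frac12]$ and to $0$ outside $(-1,1)$.
Its regularity is specified in the SM.
Let $\cP$ multiply each matrix element by $\hat w(x/\delta)$, and let $\cS$ multiply it by $[1-\hat w(x/\delta)]/(ix)$.
We define $T(\theta)$ by
\begin{equation}
T=V+\sum_{j\geq1}(i\ad_{\cS T})^j\left[\frac{V}{j!}-\frac{(1-\cP)T}{(j+1)!}\right],
\label{eq:T}
\end{equation}
where $\ad_A=[A,\cdot]$.
Expanding in powers of $V$ gives $T=\sum_{k\geq1}T_k$ with
\begin{equation}
T_1=V,\qquad T_2=\frac{i}{2}[\cS V,(1+\cP)V].
\end{equation}
Unlike the high-frequency expansion, this series converges: $\|T_k\|\leq\|V\|(C_1\|V\|/\delta)^{k-1}$, where $C_1\geq1$ depends only on $\hat w$.

In the frame generated by $K=\cS T$, the Hamiltonian is exactly
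\begin{equation}
\tilde H(\theta)=H_F+Z(\theta),\qquad Z=\cP T.
\label{eq:dressed}
\end{equation}
The dressed driving $Z$ is \emph{resonant}: its matrix elements vanish unless $|x|<\delta$.

\sectionprl{Heating-rate formula}
We prepare the Gibbs state $\rho\propto e^{-\beta H_F}$ in the dressed frame and measure the energy in the same frame:
\begin{equation}
E(t)=\overline{\Tr\left[\rho\,\cU(t)^\dagger\{H_F+Z(\theta+\omega t)\}\,\cU(t)\right]}.
\label{eq:E}
\end{equation}
Here $\cU(t)=e^{iK(\theta+\omega t)}U(t)e^{-iK(\theta)}$, $U(t)$ is the exact propagator of Eq.~(\ref{eq:input}), and the bar is the average over the initial phases.
Omitting $K$ and $Z$ would change $E(t)$ only by a bounded transient, but that transient can mask a very small rate.
The heating rate on the time scale $1/\gamma$ is
\begin{equation}
\kappa=\frac{\gamma^2}{N}\int_0^\infty dt\,e^{-\gamma t}\,[E(t)-E(0)].
\label{eq:kappa}
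\end{equation}
It equals the slope of $E(t)/N$ when the growth is linear, and it is well defined without assuming so.

Our formula for $\kappa$ is
\begin{equation}
\GR=\sum_{m\cdot\omega\geq\omega_*}\frac{m\cdot\omega}{N}
\int_{-\infty}^\infty\!dt\,e^{im\cdot\omega t-\gamma|t|}\braket{[Z_m^\dagger(t),Z_m]},
\label{eq:GR}
\end{equation}
where $\braket{\cdot}=\Tr(\rho\,\cdot)$ and $Z_m^\dagger(t)=e^{iH_Ft}Z_m^\dagger e^{-iH_Ft}$.
We set $\omega_*=\omega$ for periodic driving and $\omega_*=2\delta$ for quasiperiodic driving.
Replacing $T$ by $V^{(n)}$ and formally letting $\gamma\to0$ gives the canonical-ensemble form of the formula in Ref.~\cite{Mori2022}.

Let $\Sigma$ be the sum of $\|Z_m\|$ over the slow harmonics, $0<|m\cdot\omega|<\omega_*$.
It vanishes for periodic driving.
Put $z=\|Z\|+\Sigma$ and $M=2\|H_F\|+\delta$.

\textbf{Theorem 1.}
\emph{Suppose that $\|V\|\leq\delta/(2C_1)$, $0<\beta\delta\leq1$, and $8z\leq\gamma\leq\delta\leq\omega_*/2$. Then}
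\begin{equation}
|\kappa-\GR|\leq\frac{384\,Mz\,\delta^2}{\gamma^3\omega_*\tanh(\beta\omega_*/4)}\,\GR+\frac{4M\Sigma}{N}.
\label{eq:thm1}
\end{equation}

The proof has two steps.
First, the corrections of all orders are bounded by a small multiple of the thermal weight $\sum_{|m\cdot\omega|\geq\omega_*}\braket{Z_m^\dagger Z_m}$.
Second, because $Z$ is resonant, this weight is bounded by a multiple of $\GR$.
No lower bound on the rate and no decay of time correlations are needed.

\sectionprl{Thermodynamic limit}
Theorem~1 requires the extensive quantity $\|V\|\leq N\epsilon$ to be small.
In cases (ii) and (iii), this still allows exponentially large systems.
We can therefore choose a reference system that is small enough for Theorem~1 and much larger than the light cone.
Set
\begin{equation}
\ell=\lceil\epsilon^{-1/(48d^2)}\rceil,\quad \delta=\ell^{-1},\quad \ell^{-2}\leq\gamma\leq\ell^{-1},
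\label{eq:scales}
\end{equation}
and $L=2\ell^{7d}$.

Take a system on a torus of any side $L'\geq L$.
Its reference system lives on the torus of side $L$ and consists of those terms of $H_F$ and $V$ that fit in a cube of side $L/2$.
There, $K$ and $Z$ are within $e^{-c\ell}$ of translation-invariant sums $K^\flat$ and $Z^\flat$ of terms of diameter at most $5\ell^5$.
We copy these sums to the large torus and use them in Eq.~(\ref{eq:E}), together with the exact propagator and Gibbs state of the large system.
This defines its rate $\kappa$.

\textbf{Theorem 2.}
\emph{Fix $\beta>0$, and evaluate $\GR$ in the reference system. For $\epsilon$ below a threshold independent of $L'$,}
\begin{equation}
|\kappa-\GR|\leq\epsilon^{1/2}\,\GR+\exp(-\epsilon^{-c})+\zeta .
\label{eq:thm2}
\end{equation}
\emph{Here $\zeta$ is the trace-norm distance between the two Gibbs states restricted to a cube of radius $4\ell^6$. If $\beta\leq\min(1,\mu/6)$, then $\zeta\leq e^{-\ell}$, so $\zeta$ can be absorbed into the second term.}

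Equations~(\ref{eq:GR}) and (\ref{eq:thm2}) are our main result.
In cases (ii) and (iii), the relative error is $e^{-c\omega}$, the additive error is $\exp(-e^{c\omega})$, and $1/\gamma$ is exponentially long.
In case (iv), the same holds with $\omega$ replaced by $|\omega|^\chi$, which gives the quasiperiodic formula asked for in Ref.~\cite{Mori2022}.
At lower temperatures the only extra error is $\zeta$, an equilibrium finite-size effect.
For a system of side at most $L$, Eq.~(\ref{eq:thm2}) holds with its own $K$, $Z$, and $\GR$, and with $\zeta=0$, at every $\beta>0$.

Only finitely many terms of $T$ are needed.
If $\GR^{(r)}$ is computed from $T_1+\dots+T_r$, then
\begin{equation}
\Bigl|\sqrt{\GR}-\sqrt{\smash[b]{\GR^{(r)}}}\Bigr|\leq5\,\epsilon^{3(r+1)/4}.
\label{eq:trunc}
\end{equation}
Thus $r$ terms give a relative error $O(\epsilon^{1/2})$ whenever $\GR^{(r)}\geq\epsilon^r$.
In particular, linear response to the whole remainder $V$ is justified whenever it returns a rate much larger than $\epsilon^3$.

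\sectionprl{Quantum model}
We now show that the terms omitted at a fixed order can matter at arbitrarily high frequency.
On a ring of spins $1/2$, take
\begin{equation}
H(t)=(h+\xi\cos\omega t)\,Q+\lambda\sum_{j=1}^{N-1}e^{-j}(B_j+B_j^\dagger),
\end{equation}
with $Q=\sum_i\sigma_i^+\sigma_i^-$ and $B_j=\sum_i\sigma^+_{i+1}\cdots\sigma^+_{i+j}$, so that $[Q,B_j]=jB_j$.
We keep $h$ and $\xi$ fixed and set $\omega=kh$ with an integer $k<N$.
One quantum then flips $k$ spins, and large $k$ is the high-frequency limit.
We compare the coefficients of $\lambda^2$ in the one-quantum rate, using the same $\delta\leq h/2$ and $\gamma$ in both formulas.

The rotation $\exp[i(\xi/\omega)\sin(\omega t)Q]$ gives $H_F=hQ$ and multiplies $B_j$ by $e^{i(j\xi/\omega)\sin\omega t}$.
Its first harmonic is the familiar Bessel factor of photon-assisted transitions~\cite{Tien1963}, and hence
\begin{equation}
Z_1=-\lambda e^{-k}J_1(\xi/h)\,B_k+O(\lambda^2).
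\label{eq:Bessel}
\end{equation}
By Theorem~1, the resulting rate is exact at order $\lambda^2$.

For $n\geq1$, the dressed driving $V^{(n)}$ of Ref.~\cite{Mori2022} is $\omega^{-n}$ times a fixed combination of nested commutators of $n+1$ Fourier components of $H(t)$.
It vanishes at $\lambda=0$.
In its part linear in $\lambda B_k$, each of the $n$ commutators produces a factor $\pm kh$ or $\pm k\xi/2$.
Since $k/\omega=1/h$, the resonant part of $V_1^{(n)}$ is
\begin{equation}
\lambda e^{-k}P_n(\xi/h)\,B_k+O(\lambda^2),
\end{equation}
where $P_n$ is a polynomial independent of $k$.
For example, $P_1(y)=-y/2$.
The static part is $hQ+O(\lambda)$.

The ratio of the $n$th-order prediction to the exact one-quantum rate is therefore $|P_n(\xi/h)/J_1(\xi/h)|^2$, \emph{independently of $\omega$}.
Since $J_1^2$ is entire and not a polynomial, this ratio differs from $1$ except at isolated amplitudes.
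Equation~(\ref{eq:Bessel}) is also nonmonotonic in $\xi$ on a scale independent of $\omega$, as the rates simulated in Ref.~\cite{Mori2022} are.
This suggests, but does not prove, a common origin: a resonance involves a number of spins proportional to $\omega$, which cancels the factor $1/\omega$ in the micromotion.

\sectionprl{Conclusion and Outlook}
We have shown that the golden rule, applied to a resonant dressed driving, gives the heating rate with a controlled relative error.
The high-frequency expansion is needed only to make the driving weak, and a convergent series supplies the rest.

The result has limits.
It concerns the rate out of a dressed Gibbs state, over times that are exponentially long but shorter than the heating time.
Following the whole heating curve would require showing that the system stays thermal, which we have not done.
The exponents are not optimized, so the bounds are asymptotic statements.
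The proof uses bounded operators and does not cover the classical systems treated in Ref.~\cite{Mori2022}.
Extending it to them, and controlling $\zeta$ at low temperature, are open problems.

\onecolumngrid
\bigskip
\begin{center}\textbf{\large Supplemental Material}\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section*{A. High-frequency expansion}

This section is not new.
It follows Refs.~\cite{Abanin2017,Else2020} and establishes Eq.~(\ref{eq:input}) in our norm.

Only overlapping terms contribute to a commutator, and $|X|e^{-\Delta|X|}\leq1/(e\Delta)$.
Hence $\|[A,B]\|_{\mu'-\Delta}\leq4\|A\|_{\mu'}\|B\|_{\mu'}/(e\Delta)$.
Applying this $j$ times with decrement $\Delta/j$, and using $(j/e)^j\leq j!$, gives
\begin{equation}
\|\ad_A^jB\|_{\mu'-\Delta}\leq j!\,(4\|A\|_{\mu'}/\Delta)^j\,\|B\|_{\mu'}.
\label{eq:ad}
\end{equation}
Applied to the remainder of the van Vleck expansion at a fixed order, this gives case (i).

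For cases (ii) and (iv), suppose that after $q$ steps the Hamiltonian is $H^{[q]}+V^{[q]}(\theta)$.
Here $H^{[q]}$ is static, every term of $V^{[q]}$ has zero mean, $\|H^{[q]}\|_{\mu'}\leq1-2^{-q-1}$, and $\|V^{[q]}\|_{\mu'}\leq2^{-q}$.
This holds for $q=0$ with $\mu'=2\mu$.
Solve $\omega\cdot\partial_\theta A=V^{[q]}$ term by term.
Then
\begin{equation}
\|A\|_{\mu'-\Delta}\leq C|\omega|^{-1}\Delta^{1-1/\chi}\,\|V^{[q]}\|_{\mu'} .
\end{equation}
For $\nu=1$, direct integration gives this with $\chi=1$.
For $\nu\geq2$, summing the Fourier series with the Diophantine condition gives it with $\chi=1/(\alpha+\nu+1)$.
In the frame $e^{iA}$, the Hamiltonian is $H^{[q]}+R$ with
\begin{equation}
R=\sum_{j\geq1}(i\ad_A)^j\left[\frac{H^{[q]}+V^{[q]}}{j!}-\frac{V^{[q]}}{(j+1)!}\right].
\end{equation}
Choose $\Delta=(64C/|\omega|)^\chi$.
Equation~(\ref{eq:ad}) then gives $\|R\|_{\mu'-2\Delta}\leq16\|A\|_{\mu'-\Delta}/\Delta\leq2^{-q-2}$.
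Adding the mean of $R$ to $H^{[q]}$ and calling the rest $V^{[q+1]}$ closes the induction.
After $q=\lfloor\mu/(2\Delta)\rfloor$ steps we obtain Eq.~(\ref{eq:input}) with $\epsilon=2^{-q}$.

For case (iii), first remove $\xi f(\theta)Q$ by the periodic rotation $\exp[i(\xi/\omega)Q\int_0^\theta f]$~\cite{Bukov2015}.
Combining such a frame with the golden rule was anticipated in Ref.~\cite{Ikeda2021}.
Since the terms of $Q$ commute, each remaining term is conjugated only by the terms of $Q$ that overlap it.
Its norm is unchanged and its support grows by a bounded amount.
Thus $\|\cdot\|_{2\mu}$ is bounded independently of $\xi$.
We fix the unit of energy in this frame and apply case (ii).

\section*{B. Dressed Hamiltonian}

We take $\hat w$ in the Gevrey class of order $2$, so that $\hat w(x)=\int ds\,w(s)e^{ixs}$ with $w$ real and $|w(s)|\leq Ce^{-c\sqrt{|s|}}$.
Define
\begin{equation}
\tau_sO(\theta)=e^{iH_Fs}O(\theta+\omega s)e^{-iH_Fs},\qquad
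\mathcal{D}O=i[H_F,O]+\omega\cdot\partial_\theta O .
\end{equation}
These maps multiply a matrix element of detuning $x$ by $e^{ixs}$ and $ix$, respectively.
Let $u(s)=\int_{-\infty}^sw-\Theta(s)$, where $\Theta$ is the step function.
Then
\begin{equation}
\cP=\int ds\,\delta\,w(\delta s)\,\tau_s,\qquad
\cS=\int ds\,u(\delta s)\,\tau_s,\qquad
\mathcal{D}\cS=1-\cP .
\label{eq:filters}
\end{equation}
Both filters preserve Hermiticity, and $\tau_s$ preserves $\|\cdot\|$.
The maps $\cP$, $1-\cP$, and $\delta\,\cS$ therefore have norm at most $C_w=1+\int(|w|+|u|)$.
For discontinuous waveforms, $\cS O(\theta+\omega t)$ is Lipschitz in $t$, and identities involving derivatives hold almost everywhere.

Let $F(y)=\sum_{k\geq1}F_ky^k$ solve
\begin{equation}
F=y+\sum_{j\geq1}(2C_wF)^j\left[\frac{y}{j!}+\frac{C_wF}{(j+1)!}\right].
\label{eq:majorant}
\end{equation}
By the implicit function theorem, $F$ is analytic near $0$.
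Its coefficients are nonnegative and $F_1=1$, so $F_k\leq C_1^{k-1}$ for some $C_1\geq1$.
Comparing Eq.~(\ref{eq:T}) with Eq.~(\ref{eq:majorant}) order by order gives $\|T_k\|\leq\delta F_k(\|V\|/\delta)^k$.
If $\|V\|\leq\delta/(2C_1)$, the series converges to a Hermitian solution, with $\|Z\|\leq2C_w\|V\|$ and $\|K\|\leq2C_w\|V\|/\delta$.

The Hamiltonian in the frame $e^{iK}$ is
\begin{equation}
e^{iK}(H_F+V)e^{-iK}-ie^{iK}\frac{de^{-iK}}{dt}
=H_F+\sum_{j\geq0}(i\ad_K)^j\left[\frac{V}{j!}-\frac{\mathcal{D}K}{(j+1)!}\right].
\end{equation}
For $K=\cS T$ we have $\mathcal{D}K=(1-\cP)T$.
By Eq.~(\ref{eq:T}), the sum equals $T-(1-\cP)T=\cP T$.
This proves Eq.~(\ref{eq:dressed}).

\section*{C. Derivation of the heating-rate formula}

We prove Theorem~1.
We use two classical inequalities~\cite{Boas1954}.
If an entire function $G$ of exponential type at most $M$ obeys $|G|\leq z$ on the real axis, then $|G'(t)|\leq Mz$ for real $t$, and $|G(t)|\leq ze^{M|\mathrm{Im}\,t|}$ for complex $t$.
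Both extend to operators by taking matrix elements.

\subsection*{Slow harmonics}
By Eq.~(\ref{eq:dressed}), $\cU(t)$ is the propagator of $H_F+Z$.
Deleting the slow harmonics from $Z$ changes $\cU(t)$ by at most $\Sigma t$ and the measured operator by at most $\Sigma$.
Since $\|H_F\|+z\leq M$, it changes $E(t)-E(0)$ by at most $2\Sigma(1+Mt)$.
It therefore changes $\kappa$ by at most $2\Sigma(\gamma+M)/N\leq4M\Sigma/N$, and it leaves $\GR$ unchanged.
We may thus assume that $Z=Z_0+Z_f$ and $\|Z\|\leq z$, where $Z_f$ contains only harmonics with $|m\cdot\omega|\geq\omega_*$.

Resonance implies that $Z_m=0$ for $|m\cdot\omega|>M$, and that $s\mapsto\tau_sZ_0$ has exponential type at most $\delta$.
With $\Omega=\rho^{1/2}$, the two inequalities give, for real $\theta$,
\begin{equation}
\|\omega\cdot\partial_\theta Z(\theta)\|\leq Mz,\qquad
\|\Omega^{-1}Z_0\Omega\|\leq e^{\beta\delta/2}z\leq2z .
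\label{eq:Bernstein}
\end{equation}

\subsection*{Energy gain as a quadratic form}
We use a version of the extended Hilbert space~\cite{Sambe1973}.
Its vectors are operator-valued functions of real $\theta$, with inner product $(\Phi,\Psi)=\overline{\Tr\Phi^\dagger\Psi}$ and norm $|\Phi|$.
We have $|O\Phi O'|\leq\|O\|\,|\Phi|\,\|O'\|$.
The symmetric operator $\cN=i\omega\cdot\partial_\theta$ multiplies the $m$th harmonic by $m\cdot\omega$.

Let $U_I(t,s)$ be the propagator generated by $Y(t)=\tau_tZ$, and put $\Psi(t)=U_I(t,0)\Omega$.
Both $E(t)$ and $(\Psi,\cN\Psi)$ have time derivative $(\Psi,[\omega\cdot\partial_\theta Y]\Psi)$.
Since $\cN\Omega=0$,
\begin{equation}
E(t)-E(0)=(\Psi(t),\cN\Psi(t)).
\end{equation}

Let $U_0(t)$ be generated by $\tau_tZ_0$, and write $U_0(t)\Omega=\Omega B(t)$.
The operator $B(t)$ is independent of $\theta$.
By Eq.~(\ref{eq:Bernstein}), its generator has norm at most $2z$, so $\|B(s)\|\leq e^{2zs}$ and $\|B(s)-1\|\leq2zs\,e^{2zs}$.
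With $Y_f(s)=\tau_sZ_f$, Duhamel's formula gives $\Psi(t)=\Omega B(t)+\psi(t)$, where
\begin{equation}
\psi(t)=-i\int_0^tds\,U_I(t,s)\,Y_f(s)\Omega\,B(s).
\end{equation}
Since $\cN$ annihilates $\Omega B(t)$, we have $E(t)-E(0)=(\psi,\cN\psi)$.

\subsection*{Comparison with first order}
Define
\begin{equation}
\phi(t)=-i\int_0^tds\,Y_f(s)\Omega,\qquad
W^2=\sum_{|m\cdot\omega|\geq\omega_*}\braket{Z_m^\dagger Z_m}.
\end{equation}
For every $s$ we have $|Y_f(s)\Omega|=W$ and $|\cN Y_f(s)\Omega|\leq MW$.
Hence $|\psi|+|\phi|\leq2Wte^{2zt}$.

For real $\theta$, we have $\|U_I(t,s)-1\|\leq z(t-s)$.
Equation~(\ref{eq:Bernstein}) also gives $\|\omega\cdot\partial_\theta U_I(t,s)\|\leq Mz(t-s)$.
By the product rule,
\begin{equation}
\cN(U_IY_f\Omega B-Y_f\Omega)
=(i\omega\cdot\partial_\theta U_I)Y_f\Omega B+U_I(\cN Y_f\Omega)(B-1)+(U_I-1)(\cN Y_f\Omega).
\end{equation}
The norm of the right-hand side is at most $MWze^{2zt}[(t-s)+2s+(t-s)]$.
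Integrating over $s$ gives $|\cN(\psi-\phi)|\leq2MWzt^2e^{2zt}$.
Because $\cN$ is symmetric,
\begin{equation}
\bigl|E(t)-E(0)-(\phi,\cN\phi)\bigr|\leq(|\psi|+|\phi|)\,|\cN(\psi-\phi)|\leq4MW^2zt^3e^{4zt}.
\label{eq:pointwise}
\end{equation}

Let $p_a=\braket{a|\rho|a}$.
Pairing $m$ with $-m$ through $Z_{-m}=Z_m^\dagger$ gives
\begin{equation}
(\phi,\cN\phi)=\sum_{m\cdot\omega\geq\omega_*}m\cdot\omega\sum_{a,b}(p_a-p_b)\,|\braket{b|Z_m|a}|^2\,\frac{2(1-\cos xt)}{x^2}.
\end{equation}
The average in Eq.~(\ref{eq:kappa}) turns this into
\begin{equation}
\GR=\frac1N\sum_{m\cdot\omega\geq\omega_*}m\cdot\omega\sum_{a,b}(p_a-p_b)\,|\braket{b|Z_m|a}|^2\,\frac{2\gamma}{\gamma^2+x^2},
\label{eq:spectral}
\end{equation}
which is the spectral form of Eq.~(\ref{eq:GR}).
Since $4z\leq\gamma/2$, the same average of Eq.~(\ref{eq:pointwise}) yields
\begin{equation}
N|\kappa-\GR|\leq4MW^2z\,\frac{6\gamma^2}{(\gamma-4z)^4}\leq\frac{384\,MW^2z}{\gamma^2}.
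\label{eq:upper}
\end{equation}

\subsection*{Bounding the weight by the rate}
Every nonzero term of Eq.~(\ref{eq:spectral}) has $|x|<\delta$, and hence $E_b-E_a\geq\omega_*/2$.
For such a term,
\begin{equation}
p_a-p_b=(p_a+p_b)\tanh\frac{\beta(E_b-E_a)}{2}\geq(p_a+p_b)\tanh\frac{\beta\omega_*}{4},
\qquad\frac{2\gamma}{\gamma^2+x^2}\geq\frac{\gamma}{\delta^2}.
\end{equation}
Moreover, $W^2=\sum_{m\cdot\omega\geq\omega_*}\sum_{a,b}(p_a+p_b)|\braket{b|Z_m|a}|^2$.
Therefore
\begin{equation}
N\GR\geq\omega_*\tanh(\beta\omega_*/4)\,\frac{\gamma}{\delta^2}\,W^2.
\end{equation}
Together with Eq.~(\ref{eq:upper}), this proves Theorem~1.

\section*{D. Thermodynamic limit}

We prove Theorem~2 and Eq.~(\ref{eq:trunc}).
In this section, $N=L^d=2^d\ell^{7d^2}$ is the size of the reference system, distances are taken in the maximum metric, and $\epsilon$ is sufficiently small.

\subsection*{Reference system}
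We have $\|V\|\leq N\epsilon$ and $M\leq3N$.
By Eq.~(\ref{eq:scales}),
\begin{equation}
C_1N\epsilon/\delta\leq\epsilon^{3/4},\qquad N^2\ell^6\epsilon\leq C\epsilon^{7/12}.
\label{eq:small}
\end{equation}
For $\nu\geq2$, analyticity gives $\|Z_m\|\leq\|Z\|e^{-\mu|m|}$, and a slow harmonic has $|m|\geq(D\ell/2)^{1/\alpha}$.
Hence $\Sigma\leq\|Z\|\exp(-c\ell^{1/\alpha})$.
In all cases $z\leq CN\epsilon$, and the hypotheses of Theorem~1 hold.

Since $\omega_*\tanh(\beta\omega_*/4)\geq\beta\delta^2/2$, the relative error in Eq.~(\ref{eq:thm1}) is at most $CN^2\ell^6\epsilon/\beta\leq\epsilon^{1/2}$.
The additive error is at most $12\Sigma$.
This proves Eq.~(\ref{eq:thm2}) with $\zeta=0$ for any system of side at most $L$.

All coefficients of $|\braket{b|T_m|a}|^2$ in Eq.~(\ref{eq:spectral}) are nonnegative, where $T_m$ here denotes the $m$th harmonic.
Thus $\sqrt{\GR}$ is a seminorm in $T$.
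By Parseval's identity, it is at most $\sqrt{2M/(N\gamma)}\,\|T\|\leq\sqrt{6/\gamma}\,\|T\|$.
The part of $T$ of order higher than $r$ has norm at most $2\delta\epsilon^{3(r+1)/4}$, and $\delta\leq\sqrt\gamma$.
This proves Eq.~(\ref{eq:trunc}).

\subsection*{Locality of the dressing}
We use the Lieb-Robinson bound in the following form~\cite{LR}.
Suppose that an interaction $\Phi$ obeys
\begin{equation}
\sup_i\sum_{X\ni i}|X|\,e^{\diam X/\varrho}\sup_t\|\Phi_X(t)\|\leq v .
\end{equation}
Then operators $O$ and $O'$ with supports $S$ and $S'$ satisfy $\|[O(t),O']\|\leq2|S|\|O\|\|O'\|e^{2v|t|-\mathrm{dist}(S,S')/\varrho}$.

Let $O_\Lambda(t)$ be evolved with only the terms contained in a region $\Lambda\supset S$.
Apply Duhamel's formula and sum over the terms that meet both $\Lambda$ and its complement.
Each such term has $\mathrm{dist}(S,X)\geq\mathrm{dist}(S,\Lambda^c)-\diam X$, so
\begin{equation}
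\|O(t)-O_\Lambda(t)\|\leq|\Lambda|^2\,\|O\|\,e^{2v|t|-\mathrm{dist}(S,\Lambda^c)/\varrho}.
\label{eq:LR}
\end{equation}
For $H_F$ and $H_F+V$, we may take $\varrho=2/\mu$ and $v=C$.

By induction on Eq.~(\ref{eq:T}), the $k$th-order part of $K$ or $Z$ is a finite combination of nested commutators.
Each contains $k$ copies of $V$ and at most $2k-1$ filters.
We define $K^\flat$ and $Z^\flat$ on the reference torus by three replacements.

(a) Discard the orders $k>\ell$.

(b) Keep only the terms of $V$ of diameter at most $\ell^4$.

(c) When a filter acts on a local term, restrict the integral in Eq.~(\ref{eq:filters}) to $|s|\leq\ell^3$, and evolve only with the terms of $H_F$ contained in the $\ell^4$-neighborhood of its support.

The results are translation-invariant sums of Hermitian terms.
A filter increases a diameter by at most $2\ell^4$, and diameters at most add under a nonvanishing commutator.
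All terms therefore have diameter at most $5k\ell^4\leq5\ell^5$.

Call the sum of the norms of all local terms of an operator its total strength.
The total strength of a commutator is at most twice the product of the total strengths.
The truncated filters obey the same bounds $C_w$ and $C_w/\delta$ as before.
The majorant~(\ref{eq:majorant}) with $y=N\epsilon/\delta$ thus also bounds total strengths, and those of $K^\flat$ and $Z^\flat$ are at most $CN\ell\epsilon$.

We measure errors in operator norm, relative to the majorant.
Each replacement (b) costs at most $e^{-\mu\ell^4}$.
Each replacement (c) costs at most $Ce^{-c\ell}+N^2e^{2v\ell^3-\mu\ell^4/2}$, by the decay of $w$ and $u$ and by Eq.~(\ref{eq:LR}).
These relative errors add when we telescope through the commutators, and at order $k$ there are at most $3k$ of them.
The discarded orders contribute at most $C2^{-\ell}$.
Summing over $k$ gives
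\begin{equation}
\|K-K^\flat\|+\|Z-Z^\flat\|\leq e^{-c\ell}.
\end{equation}
Using $K^\flat$ and $Z^\flat$ in Eq.~(\ref{eq:E}) therefore changes the rate of the reference system by at most $Ce^{-c\ell}$.

\subsection*{Comparison of the two systems}
We now use $K^\flat$ and $Z^\flat$ on both tori.
By translation invariance, the energy per site on either torus is
\begin{equation}
\overline{\braket{\cU(t)^\dagger\,o(\theta+\omega t)\,\cU(t)}},\qquad
o=\sum_{X\ni0}\frac{H_{F,X}+Z^\flat_X}{|X|},\qquad\|o\|\leq2 .
\end{equation}
Dropping the terms of $o$ of diameter above $5\ell^5$ costs at most $e^{-c\ell}$.

Let $t\leq\ell^3$.
Apply Eq.~(\ref{eq:LR}) in turn to the three factors of $\cU(t)$, with cubes of radii $2\ell^6$, $3\ell^6$, and $4\ell^6$.
The factors $e^{\pm iK^\flat}$ are evolutions for unit time.
For them we may take $\varrho=5\ell^5$ and $v=1$, because $CN^2\ell\epsilon\leq1$ by Eq.~(\ref{eq:small}).
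Each step costs at most $e^{-c\ell}$, independently of $L'$.

The resulting operator has norm at most $2$ and is supported in the cube $S$ of radius $4\ell^6$.
It is the same for the two systems, because their terms inside $S$ coincide.
The two energies per site thus differ by at most $2\zeta+Ce^{-c\ell}$ for $t\leq\ell^3$.
Times $t>\ell^3$ contribute at most $4\gamma e^{-\gamma\ell^3}\leq e^{-\ell}$ to either rate.
The two rates therefore differ by at most $4\gamma\zeta+Ce^{-c\ell}$.
Combined with the estimate for the reference system, this proves Eq.~(\ref{eq:thm2}).

\subsection*{Gibbs states at high temperature}
It remains to bound $\zeta$ for $\beta\leq\min(1,\mu/6)$.
We use the standard polymer expansion, and put $\eta=\mu/3$.

For a family $G$ of supports, let $g(G)$ be the sum of the words in the Taylor series of $e^{-\beta H_F}$ that use each term in $G$ and no others.
Then $g(G)$ factorizes over the overlap-connected components of $G$, which we call polymers.
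Also,
\begin{equation}
\|g(G)\|\leq\bar g(G)=\prod_{X\in G}\bigl(e^{\beta\|H_{F,X}\|}-1\bigr),\qquad
\sum_{X\ni i}\bigl(e^{\beta\|H_{F,X}\|}-1\bigr)e^{3\eta|X|}\leq2\beta\leq\eta .
\end{equation}
Write $|G|=\sum_{X\in G}|X|$.
Then
\begin{equation}
\sum_{\text{polymers }G\text{ covering }i}\bar g(G)\,e^{2\eta|G|}\leq\eta .
\label{eq:polymer}
\end{equation}
This follows by induction on the number of sets in $G$.
Removing one set $X\ni i$ leaves polymers that all meet $X$, and their sum is at most $e^{\eta|X|}$.

Give each polymer the weight $\mathrm{tr}\,g(G)$, where $\mathrm{tr}$ is the normalized trace.
Equation~(\ref{eq:polymer}) implies the Koteck\'y-Preiss condition with both auxiliary functions equal to $\eta|G|$.
Their theorem~\cite{KP1986} states that the logarithm of the polymer partition function of any region is a sum of weights $\varphi(\Gamma)$ over the connected clusters $\Gamma$ of polymers in that region, and that
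\begin{equation}
\sum_{\Gamma\text{ covering }i}|\varphi(\Gamma)|\,e^{\eta|\Gamma|}\leq\eta,\qquad|\Gamma|=\sum_{G\in\Gamma}|G| .
\end{equation}

For $O$ supported in $S$ with $\|O\|\leq1$, we therefore have
\begin{equation}
\braket{O}=\sum_G\mathrm{tr}[O\,g(G)]\,\exp\Bigl[-\sum_{\Gamma\text{ meeting }S\cup\mathrm{supp}\,G}\varphi(\Gamma)\Bigr],
\end{equation}
where $G$ runs over the families all of whose components meet $S$.
The exponent has modulus at most $\eta(|S|+|G|)$, and Eq.~(\ref{eq:polymer}) gives $\sum_G\bar g(G)e^{2\eta|G|}\leq e^{\eta|S|}$.
Discarding all $G$ and $\Gamma$ of size above $L/16$ thus changes $\braket{O}$ by at most $2e^{3\eta|S|-\eta L/16}$.
The remaining terms lie within distance $L/8$ of $S$, so they are identical on the two tori.
Since $|S|\leq C\ell^{6d}$ and $L=2\ell^{7d}$,
\begin{equation}
\zeta\leq4e^{3\eta|S|-\eta L/16}\leq e^{-\ell}.
\end{equation}
This completes the proof of Theorem~2.

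\begin{thebibliography}{99}
\bibitem{Bukov2015} M. Bukov, L. D'Alessio, and A. Polkovnikov, Adv. Phys. \textbf{64}, 139 (2015).
\bibitem{Ho2023} W. W. Ho, T. Mori, D. A. Abanin, and E. G. Dalla Torre, Ann. Phys. \textbf{454}, 169297 (2023).
\bibitem{Abanin2015} D. A. Abanin, W. De Roeck, and F. Huveneers, Phys. Rev. Lett. \textbf{115}, 256803 (2015).
\bibitem{Mori2016} T. Mori, T. Kuwahara, and K. Saito, Phys. Rev. Lett. \textbf{116}, 120401 (2016); T. Kuwahara, T. Mori, and K. Saito, Ann. Phys. \textbf{367}, 96 (2016).
\bibitem{Abanin2017} D. Abanin, W. De Roeck, W. W. Ho, and F. Huveneers, Commun. Math. Phys. \textbf{354}, 809 (2017).
\bibitem{Else2020} D. V. Else, W. W. Ho, and P. T. Dumitrescu, Phys. Rev. X \textbf{10}, 021032 (2020).
\bibitem{Sim2026} J. X. Sim, arXiv:2603.21540.
\bibitem{Mallayya2019} K. Mallayya and M. Rigol, Phys. Rev. Lett. \textbf{123}, 240603 (2019).
\bibitem{Rakcheev2022} A. Rakcheev and A. M. L\"auchli, arXiv:2011.06017.
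\bibitem{Ikeda2021} T. N. Ikeda and A. Polkovnikov, Phys. Rev. B \textbf{104}, 134308 (2021).
\bibitem{Mori2022} T. Mori, Phys. Rev. Lett. \textbf{128}, 050604 (2022); arXiv:2107.12587.
\bibitem{Glazek1993} S. D. G{\l}azek and K. G. Wilson, Phys. Rev. D \textbf{48}, 5863 (1993).
\bibitem{Hastings2005} M. B. Hastings and X.-G. Wen, Phys. Rev. B \textbf{72}, 045141 (2005); S. Bachmann, S. Michalakis, B. Nachtergaele, and R. Sims, Commun. Math. Phys. \textbf{309}, 835 (2012).
\bibitem{Claassen2021} M. Claassen, arXiv:2103.07485.
\bibitem{Wang2024} X. Wang, F. P. M. M\'endez-C\'ordoba, D. Jaksch, and F. Schlawin, arXiv:2407.08405.
\bibitem{Tien1963} P. K. Tien and J. P. Gordon, Phys. Rev. \textbf{129}, 647 (1963).
\bibitem{Boas1954} R. P. Boas, \emph{Entire Functions} (Academic Press, New York, 1954), Chaps.~6 and 11.
\bibitem{Sambe1973} H. Sambe, Phys. Rev. A \textbf{7}, 2203 (1973).
\bibitem{LR} E. H. Lieb and D. W. Robinson, Commun. Math. Phys. \textbf{28}, 251 (1972); M. B. Hastings, arXiv:1008.5137. For time-dependent interactions, see B. Nachtergaele, R. Sims, and A. Young, J. Math. Phys. \textbf{60}, 061101 (2019).
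\bibitem{KP1986} R. Koteck\'y and D. Preiss, Commun. Math. Phys. \textbf{103}, 491 (1986).
\end{thebibliography}

\end{document}
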